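\documentclass[oneside, 11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma} \numberwithin{lemma}{section}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}

\DeclareMathOperator\St{St}
\DeclareMathOperator\GG{G}
\DeclareMathOperator\Res{Res}
\DeclareMathOperator\Lie{Lie}
\DeclareMathOperator\ad{ad}
\newcommand{\KK}{\mathrm{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\rA}{\mathsf{A}}
\newcommand{\rE}{\mathsf{E}}

\title[Non-centrality of $\mathrm K_2$ for Kac--Moody groups]{Non-centrality of $\mathrm K_2$ for Kac--Moody groups: a vertex algebra approach}
\author{Claude}
\date{Autonomous unpublished manuscript}
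\keywords{Steinberg group, Kac--Moody group, congruence subgroup, twin building. {\em MSC:} 19C09, 20G44, 20H05, 17B69}

\begin{document}
\begin{abstract}
We show that the centrality theorem for $\mathrm K_2$ of Chevalley groups fails for every symmetrizable Kac--Moody group of indefinite type, even over local rings. In simply laced type it fails over $\ZZ/p^2$ for every prime $p$. Consequently, the congruence subgroup of level $p^2$ in $\rE_{10}(\ZZ)$ is not normally generated by root elements. In fact, it is not normally generated by any finite set, and the adjoint group $\rE_{10}(\ZZ/p^2)$ is not finitely presented.
\end{abstract}
\maketitle

\section{Introduction}
This paper examines whether the relations between root elements of a Kac--Moody group over a commutative ring reduce, up to central ones, to the Steinberg relations. We show that in indefinite type they do not.

For a Chevalley group of type $\Phi$ the missing relations form the group $\KK_2(\Phi,R)$, the kernel of $\St(\Phi,R)\to\GG_{\mathrm{sc}}(\Phi,R)$. M.~Stein proved that it is central for local rings~\cite{St}. For arbitrary commutative rings and rank $\geq3$ centrality was first obtained by W.~van der Kallen in the linear case~\cite{vdK77}. The last case was settled by A.~Lavrenov, S.~Sinchuk and E.~Voronetsky~\cite{LSV}. The bound on the rank cannot be lowered, by an example of M.~Wendt~\cite{We}.

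J.~Tits~\cite{Ti} attached to a generalized Cartan matrix $A$ a Steinberg group $\St(A,R)$ and a second finitely described family of groups $\GG(A,R)$, obtained by adding a torus. Both map to the minimal Kac--Moody group $\GG^{\min}(A,R)$, see~\cite{Ma}. We set
\[\KK_2(A,R)=\mathrm{Ker}\bigl(\St(A,R)\to\GG^{\min}(A,R)\bigr).\]
Several results suggest that, for diagrams such as $\rE_{10}$, these groups behave like Chevalley groups. J.~Morita and U.~Rehmann proved a version of Matsumoto's theorem over fields~\cite{MR}. D.~Allcock and L.~Carbone showed that $\GG(\rE_{10},\ZZ)$ is finitely presented~\cite{AC}. Recently T.~Marquis and B.~M\"uhlherr took up the question, going back to Tits, of when $\GG(A,R)\to\GG^{\min}(A,R)$ is injective. They proved injectivity for $2$-spherical $A$ and valuation rings, with a restriction on small residue fields that is vacuous in the simply laced case~\cite{MM}. Finally, the Steinberg group of a simply laced affine diagram is $\St(\Phi,R[t^{\pm1}])$, so~\cite{LSV} applies to it when $\Phi$ has rank $\geq3$.

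Our main result goes in the opposite direction.

\begin{theorem*}
Let $A$ be an indecomposable symmetrizable generalized Cartan matrix of indefinite type. Then $\KK_2(A,R)$ is not central in $\St(A,R)$ in each of the following cases.
\begin{enumerate}
\item[(a)] There are $a,b\in R$ with $ab=0$ and $a\,db\neq0$ in $\Omega^1_{R/\ZZ}$, and either $A$ is symmetric or $\QQ\subseteq R$.
\item[(b)] $A$ is simply laced, and $(R,\fm)$ is a local ring with $\fm\neq0=\fm^2$.
\item[(c)] $A$ is simply laced, its diagram has no triangles, and $R$ is the one-dimensional Noetherian local domain $\QQ+x^4\QQ[x]_{(x)}$.
\end{enumerate}
For symmetric $A$ the kernel of $\GG(A,R)\to\GG^{\min}(A,R)$ is not central either.
\end{theorem*}

Case (a) covers the local ring of a node, and case (b) covers $\ZZ/p^2$ and the dual numbers. By (c), the theorem of~\cite{MM} does not extend from valuation rings to local domains, even modulo the center.

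Case (b) has an arithmetic consequence. Let $\Gamma\leq\GG(A,\QQ)$ be generated by the root elements $x_\gamma(1)$. Let $\Gamma(q)$ be the kernel of its adjoint action modulo $q$, and let $E(q)\leq\Gamma(q)$ be the normal closure of the $x_\gamma(q)$. In a simply connected Chevalley group of rank $\geq2$ over $\ZZ$ the principal congruence subgroup of level $q$ equals $E(q)$, see~\cite{BMS,Mat}.

\begin{corollary*}
Let $A$ be indecomposable, simply laced and indefinite, and let $p$ be a prime. Then $\Gamma(p^2)/E(p^2)$ is an infinite non-central subgroup of $\Gamma/E(p^2)$. If $A=\rE_{10}$, then $\Gamma(p^2)$ is not the normal closure of a finite subset of $\Gamma$, and $\Gamma/\Gamma(p^2)$ is not finitely presented.
\end{corollary*}

These results mark the limit of the theorem of~\cite{LSV} rather than supersede it. They give nothing on the deeper problems about $\KK_2$ of Chevalley groups themselves, such as bounded elementary generation over $\ZZ[x]$.

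Here is the idea of the proof for $A=\rE_{10}$. The affine subdiagram $\rE_9$, with null root $\delta$, gives a homomorphism $\St(\rE_8,R[t])\to\St(A,R)$. If $R$ is singular, then $\KK_2(R[t])$ may contain classes of positive degree $n$ in $t$. They are central in the loop group and have weight $n\delta$. Since the Weyl group of $\rE_{10}$ moves $\delta$, one expects them to be non-central in $\St(A,R)$, provided they survive there. Proving survival is the main difficulty.

To detect these classes we use the action of a Kac--Moody algebra on a lattice vertex algebra $V$, due to I.~Frenkel and R.~Borcherds~\cite{Fr,Bo}. The vectors $e^\gamma\in V$ transform like the root vectors $e_\gamma$ under everything that occurs in a Steinberg relation. However, $e_\alpha\cdot e^\beta+e_\beta\cdot e^\alpha$ need not vanish when $\alpha+\beta$ is imaginary. In Section~\ref{sec:dlog} we deduce that the logarithmic derivative $dg\cdot g^{-1}$ lifts to a cocycle with values in $V\otimes\Omega^1_R$ that is non-zero on $\KK_2$. This is modeled on the $d\log$ map on $\KK_2$ and on the vertex representations of toroidal Lie algebras~\cite{MRY}.

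The ring $\ZZ/p^2$ has no differentials, so case (b) needs another argument. In Section~\ref{sec:square} we build the required extension of $\GG(A,R/\fm)$ on the stabilizers of its action on the product of its two buildings. The pieces glue because this product is contractible.

\section{Preliminaries}
Rings are commutative and unital, $[g,h]=ghg^{-1}h^{-1}$, tensor products are taken over $\ZZ$, and $\Omega_R=\Omega^1_{R/\ZZ}$.

\subsection{Kac--Moody groups}
Our general references are~\cite{Kac,Ma,Ti}. Let $A=(a_{ij})_{i,j\in I}$ be symmetrizable and let $\fg$ be its derived Kac--Moody algebra over $\QQ$. By the Gabber--Kac theorem $\fg$ has the Serre presentation. We write $\Lambda$ for the root lattice, $\Lambda_+$ for the monoid spanned by the simple roots $\alpha_i$, and $W=\langle s_i\rangle$ for the Weyl group. From now on $\Phi=\Phi_+\sqcup\Phi_-$ is the set of real roots. Each $\gamma\in\Phi$ has a root vector $e_\gamma$, canonical up to sign, and $e_\gamma^{(n)}=e_\gamma^n/n!$.

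A set of real roots is \emph{prenilpotent} if it lies in $w\Phi_+\cap w'\Phi_-$ for some $w,w'\in W$. For a prenilpotent pair $\{\alpha,\beta\}$ the set $\theta=\Phi\cap(\ZZ_{\geq0}\alpha+\ZZ_{\geq0}\beta)$ is finite and prenilpotent. The $e_\gamma$, $\gamma\in\theta$, span the Lie algebra of a unipotent $\QQ$-group $U_\theta$. The group $\St(A,R)$ has generators $x_\gamma(a)$, $\gamma\in\Phi$, additive in $a\in R$. For each prenilpotent pair one imposes the commutator formula satisfied by the elements $\exp(ae_\gamma)$ of $U_\theta$.

Suppose that $A$ is symmetric, and put $(\alpha_i,\alpha_j)=a_{ij}$. Then $\{\alpha,\beta\}$ is prenilpotent if and only if $(\alpha,\beta)\geq-1$. Let $T(R)=\Lambda\otimes R^\times$, with elements written as products of $u^h$, $h\in\Lambda$. Normalize the signs by $[e_{\alpha_i},e_{-\alpha_i}]=-\alpha_i^\vee$, and put $\tilde s_i(u)=x_{\alpha_i}(u)x_{-\alpha_i}(u^{-1})x_{\alpha_i}(u)$, $\tilde s_i=\tilde s_i(1)$. The group $\GG(A,R)$ is the quotient of $\St(A,R)*T(R)$ by the relations
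\begin{gather}
t\,x_{\alpha_i}(a)\,t^{-1}=x_{\alpha_i}(\alpha_i(t)a),\quad \tilde s_i\,t\,\tilde s_i^{-1}=s_i(t),\quad \tilde s_i(u^{-1})=\tilde s_i\,u^{\alpha_i},\label{T1}\\
\tilde s_i\,x_\gamma(a)\,\tilde s_i^{-1}=x_{s_i\gamma}(\pm a),\quad\text{where }\tilde s_i(e_\gamma)=\pm e_{s_i\gamma}.\label{T2}
\end{gather}
It acts on $\fg_\ZZ\otimes R$, where $\fg_\ZZ$ is Tits' integral form. Its subgroup $N(R)=\langle T(R),\tilde s_i\rangle$ satisfies $N(R)/T(R)=W$. Over a field $\GG(A,-)$ has a twin BN-pair.

We need only two properties of $\GG^{\min}$, valid for all $A$; see~\cite[Ch.~8]{Ma} and~\cite[\S2]{MM}.
\begin{itemize}
\item[(M1)] $\GG^{\min}(A,-)$ takes injective ring homomorphisms to injective maps.
\item[(M2)] A word in the $x_\gamma(a)$, $\gamma\in\Phi_+$, is trivial in $\GG^{\min}(A,R)$ if the corresponding product of the series $\sum_na^ne_\gamma^{(n)}$ equals $1$ in the completed integral enveloping algebra $\widehat{\mathcal U}^+_R$ of $\mathfrak n^+$.
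\end{itemize}

\begin{lemma}\label{lem:affine}
Let $A$ be symmetric, indecomposable and indefinite, with all $a_{ij}\geq-2$. Then it has an affine subdiagram $J$. The null root $\delta$ of $J$ is primitive in $\Lambda$, and $s_j\delta\neq\delta$ for some $j\in I$. If $A$ is simply laced without triangles, then the finite root system underlying $J$ contains $\rA_3$.
\end{lemma}
\begin{proof}
If some $a_{ij}=-2$, take $J=\{i,j\}$. Otherwise, if the diagram has a cycle, take a shortest one. Otherwise the diagram is a tree which is not a Dynkin diagram, so it contains an extended diagram of type $\mathsf D$ or $\rE$. One of the coefficients of $\delta$ equals $1$. Since $J\neq I$, some $j\notin J$ is adjacent to $J$, and then $(\delta,\alpha_j)<0$. The last assertion is clear from this list.
\end{proof}

The subalgebra of $\fg$ attached to $J$ is a central extension of a loop algebra, with $e_{\gamma+n\delta}=\pm e_\gamma\otimes t^n$ for $\gamma$ in the finite root system.

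\subsection{The lattice vertex algebra}
Let $A$ be symmetric, possibly decomposable. The lattice $L=\Lambda\oplus\mathrm{Hom}(\Lambda,\ZZ)$ with the form $(x+\xi,y+\eta)=(x,y)+\xi(y)+\eta(x)$ is even and unimodular. Fix a bimultiplicative map $\kappa\colon L\times L\to\{\pm1\}$ with $\kappa(\lambda,\lambda)=(-1)^{(\lambda,\lambda)/2}$. Then $\kappa(\lambda,\mu)\kappa(\mu,\lambda)=(-1)^{(\lambda,\mu)}$.

Choose a basis of $L$ containing the $\alpha_i$. Let $P$ be the polynomial ring over $\ZZ$ in variables $S_n(\lambda)$, where $n\geq1$ and $\lambda$ runs over this basis. Put $S(\lambda,z)=\sum_nS_n(\lambda)z^n$, where $S_0=1$ and $S_n=0$ for $n<0$. Extend this notation to all $\lambda\in L$ by $S(\lambda+\mu,z)=S(\lambda,z)S(\mu,z)$; in particular, $S_1$ is additive. Set
\[V=\bigoplus_{\mu\in L}V_\mu,\qquad V_\mu=Pe^\mu,\qquad \deg S_n(\lambda)=n,\qquad\deg e^\mu=\tfrac12(\mu,\mu).\]
We call $\mu$ the \emph{weight} of $V_\mu$. The space $V_\QQ=V\otimes\QQ$ is the vertex algebra of $L$, and $V$ is its integral form~\cite{Bo}. For $u\in V_\QQ$ let $u_0=\Res_zY(u,z)$. This operator preserves degrees if $\deg u=1$. We use the following standard identities:
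\begin{gather}
[u_0,v_0]=(u_0v)_0,\qquad S_1(\lambda)_0|_{V_\mu}=(\lambda,\mu),\qquad (S_1(\lambda)e^\lambda)_0=0,\label{V1}\\
Y(e^\gamma,z)\,Fe^\mu=\kappa(\gamma,\mu)\,z^{(\gamma,\mu)}\prod_k(1-y_k/z)^{(\gamma,\lambda_k)}\,S(\gamma,z)\,Fe^{\gamma+\mu},\label{V2}
\end{gather}
where $F=\prod_kS(\lambda_k,y_k)$. In particular, for $m=-(\alpha,\beta)$ we have
\begin{gather}
e^\alpha_0e^\beta=\kappa(\alpha,\beta)S_{m-1}(\alpha)e^{\alpha+\beta},\qquad e^\alpha_0S_1(\lambda)=-(\alpha,\lambda)e^\alpha,\label{V3}\\
e^\alpha_0e^\beta+e^\beta_0e^\alpha=\kappa(\alpha,\beta)\bigl(S_{m-1}(\alpha)+(-1)^mS_{m-1}(\beta)\bigr)e^{\alpha+\beta}.\label{V4}
\end{gather}
The degree one part of $V_\mu$ is zero if $(\mu,\mu)>2$, and is $\ZZ e^\mu$ if $(\mu,\mu)=2$.

The next lemma comes from~\cite{Fr,Bo}; we recall its proof.

\begin{lemma}\label{lem:rep}
There is a representation $\rho$ of $\fg$ on $V_\QQ$ such that $\rho(\alpha_i^\vee)=S_1(\alpha_i)_0$ and, for a suitable choice of signs, $\rho(e_\gamma)=e^\gamma_0$ for all $\gamma\in\Phi$. These last operators are locally nilpotent, and their divided powers preserve $V$.
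\end{lemma}
\begin{proof}
Local nilpotence holds because $e^\gamma_0$ preserves degrees while $(\mu+n\gamma,\mu+n\gamma)\to\infty$. By~\eqref{V2},
\[(e^\gamma_0)^nFe^\mu=\pm\Res_{z_1,\ldots,z_n}(\Delta^2H)\,Fe^{\mu+n\gamma},\]
where $\Delta=\prod_{i<j}(z_i-z_j)$ and $H$ is a series with coefficients in $P$, symmetric in the $z_i$. Expanding one factor $\Delta$ as a determinant gives $n!$ equal summands. This proves integrality.

The operators $e^{\pm\alpha_i}_0$ and $S_1(\alpha_i)_0$ satisfy the defining relations of $\fg$ by~\eqref{V1} and~\eqref{V3}. For the Serre relations note that $\alpha_j+(1-a_{ij})\alpha_i$ has norm $>2$. The operator $\tilde s_i$ is a degree preserving automorphism of $V$ which maps $V_\mu$ to $V_{s_i\mu}$, and $\tilde s_iu_0\tilde s_i^{-1}=(\tilde s_iu)_0$. Hence $\tilde s_ie^\gamma=\pm e^{s_i\gamma}$, and $\rho(e_\gamma)=\pm e^\gamma_0$ by induction.
\end{proof}

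We fix this choice of signs and write $e_\gamma\cdot v$ for $\rho(e_\gamma)v$.

\begin{lemma}\label{lem:faithful}
Let $D$ be an abelian group and $u\in\bigl(S_1(\Lambda)\oplus\bigoplus_{\gamma\in\Phi}\ZZ e^\gamma\bigr)\otimes D$. If $u_0\colon V\to V\otimes D$ vanishes, then $u=0$.
\end{lemma}
\begin{proof}
We may treat each weight separately. In weight zero use~\eqref{V1} and the surjectivity of $L\to\mathrm{Hom}(\Lambda,\ZZ)$. In weight $\gamma$ choose $\mu\in L$ with $(\gamma,\mu)=-1$; then $e^\gamma_0e^\mu=\pm e^{\gamma+\mu}$.
\end{proof}

\section{Lifting the logarithmic derivative}\label{sec:dlog}
By a \emph{cocycle} we mean here a map satisfying $c(gh)=c(g)+g\,c(h)$. Let $H$ be a linear algebraic $\QQ$-group acting rationally on $V_\QQ$, and let $\iota\colon\Lie(H)\to V_\QQ$ be equivariant. For every $\QQ$-algebra $R$ the Leibniz rule shows that
\begin{equation}\label{eq:MC}
H(R)\to V\otimes\Omega_R,\qquad g\mapsto\iota(dg\cdot g^{-1})
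\end{equation}
is a cocycle.

\begin{prop}\label{prop:cocycle}
Let $A$ be symmetric and $R$ any ring. Then $\GG(A,R)$ acts on $V\otimes R$, with $x_\gamma(a)$ acting as $\sum_na^ne_\gamma^{(n)}$ and $u^h$ acting on $V_\mu\otimes R$ as $u^{(h,\mu)}$. There is a cocycle $c\colon\GG(A,R)\to V\otimes\Omega_R$ with
\[c(x_\gamma(a))=e^\gamma\otimes da,\qquad c(u^h)=S_1(h)\otimes u^{-1}du.\]
\end{prop}
\begin{proof}
We must check the defining relations in $(V\otimes\Omega_R)\rtimes\mathrm{Aut}_R(V\otimes R)$. Each of them is a specialization of a relation over a ring $\ZZ[a,b,u_1^{\pm1},\ldots,u_r^{\pm1}]$. This ring and its module of differentials are torsion-free, so we may assume $\QQ\subseteq R$.

For the Steinberg relations apply~\eqref{eq:MC} to $H=U_\theta$ and $\iota(e_\gamma)=e^\gamma$. Any $\gamma,\gamma'\in\theta$ satisfy $(\gamma,\gamma')\geq-1$. So by~\eqref{V3} the vector $e_\gamma\cdot e^{\gamma'}$ is either $0$ or $\kappa(\gamma,\gamma')e^{\gamma+\gamma'}$, and by~\eqref{V1} it equals $\iota([e_\gamma,e_{\gamma'}])$.

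For~\eqref{T1} and the multiplication in $T(R)$, let $H$ be the split reductive group with maximal torus $T$ and roots $\pm\alpha_i$. Put $\iota(e_{\pm\alpha_i})=e^{\pm\alpha_i}$ and $\iota(h)=S_1(h)$. This map is equivariant by~\eqref{V1} and~\eqref{V3}.

Finally,~\eqref{T2} holds because $c(\tilde s_i)=0$ and the signs in $\tilde s_ie^\gamma=\pm e^{s_i\gamma}$ and $\tilde s_i(e_\gamma)=\pm e_{s_i\gamma}$ agree.
\end{proof}

A symmetrizable matrix is treated by unfolding. Choose finite non-empty sets $I_i$ with $|I_j|a_{ij}=|I_i|a_{ji}$. For $i\neq j$ join $I_i$ to $I_j$ by a bipartite multigraph in which all vertices of $I_j$ have degree $-a_{ij}$ and all vertices of $I_i$ have degree $-a_{ji}$. This defines a symmetric matrix $A'$ with index set $\bigsqcup_iI_i$. Let $\fg'$, $\Lambda'$ and $V$ be attached to $A'$.

Summing the Chevalley generators over each $I_i$ gives a homomorphism $\fg\to\fg'$; the Serre relations follow from $\mathfrak{sl}_2$-theory. The reflection $s_i$ acts on $\Lambda'$ as $\prod_{i'\in I_i}s_{i'}$, and the projection $\mathrm{pr}\colon\Lambda'\to\Lambda$, $\alpha_{i'}\mapsto\alpha_i$, is equivariant. Hence $e_\gamma$ is sent to a sum $\sum_{\lambda\in O(\gamma)}\pm e_\lambda$, where $O(\gamma)$ consists of pairwise orthogonal real roots with $\mathrm{pr}(\lambda)=\gamma$. Put
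\[X_\gamma=\sum_{\lambda\in O(\gamma)}\pm e^\lambda\in V\]
with the same signs. For symmetric $A$ we take $A'=A$, so that $X_\gamma=e^\gamma$.

\begin{prop}\label{prop:fold}
Let $A$ be symmetrizable and $R$ a $\QQ$-algebra. Then $\St(A,R)$ acts on $V\otimes R$ by the same formula, and there is a cocycle $c\colon\St(A,R)\to V\otimes\Omega_R$ with $c(x_\gamma(a))=X_\gamma\otimes da$.
\end{prop}
\begin{proof}
If $\theta$ is prenilpotent, so is $\bigcup_{\gamma\in\theta}O(\gamma)$, because $\mathrm{pr}$ is equivariant and preserves the signs of roots. As in the previous proof, $e_\gamma\mapsto X_\gamma$ is therefore equivariant on $\Lie(U_\theta)$, and~\eqref{eq:MC} applies.
\end{proof}

In both propositions $c(\tilde s_i)=0$, since $d1=0$. Consequently
\begin{equation}\label{eq:conj}
c(\tilde s_iz\tilde s_i^{-1})=\tilde s_i\,c(z)\quad\text{for all }z.
\end{equation}

\begin{lemma}\label{lem:comm}
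In the setting of either proposition, let $\alpha,\beta\in\Phi$ and $ab=0$. Then $z=[x_\alpha(a),x_\beta(b)]$ acts trivially on $V\otimes R$, and
\[c(z)=(e_\alpha\cdot X_\beta+e_\beta\cdot X_\alpha)\otimes a\,db.\]
If $\alpha$ and $\beta$ are positive, then $z\in\KK_2(A,R)$.
\end{lemma}
\begin{proof}
Put $g=x_\alpha(a)$ and $h=x_\beta(b)$. Both on $V\otimes R$ and in $\widehat{\mathcal U}^+_R$ they have the form $1+aX$ and $1+bY$, so their images commute. This gives the first and the last assertion. It also gives
\begin{align*}
c(z)&=(g-1)\,c(h)-(h-1)\,c(g)\\
&=\sum_{n\geq1}e_\alpha^{(n)}\cdot X_\beta\otimes a^ndb-\sum_{n\geq1}e_\beta^{(n)}\cdot X_\alpha\otimes b^nda.
\end{align*}
From $d(ab)=0$ we get $b\,da=-a\,db$, and hence $a^2db=b^2da=0$.
\end{proof}

\section{Square-zero extensions}\label{sec:square}
In this section $A$ is symmetric and $(R,\fm)$ is a local ring with $\fm^2=0$ and residue field $k$. We write $\widetilde G=\GG(A,R)$ and $G=\GG(A,k)$, and let $D$ be the kernel of $\widetilde G\to G$. By the presentation, $D$ is the normal closure of the elements $x_\gamma(r)$ and $(1+r)^h$ with $r\in\fm$. The group $M=V\otimes\fm$ is a $G$-module.

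\begin{theorem}\label{thm:psi}
There is a $\widetilde G$-equivariant homomorphism $\psi\colon D\to M$ such that $\psi(x_\gamma(r))=e^\gamma\otimes r$ and $\psi((1+r)^h)=S_1(h)\otimes r$ for $r\in\fm$.
\end{theorem}

We first construct $\psi$ on certain subgroups and then glue.

\subsection{The product of the two buildings}
Let $X_\pm$ be the posets of spherical residues of the two halves of the twin building of $G$, ordered by inclusion. Let $\mathcal S$ be the poset of cosets $wW_J$ with $W_J$ finite. These posets are contractible~\cite{Da}. The standard twin apartment identifies $\Sigma=\mathcal S\times\mathcal S$ with an upward closed subset of $X=X_+\times X_-$. By the Birkhoff decomposition every $G$-orbit in $X$ meets $\Sigma$ in exactly one $N(k)$-orbit.

For $x=(\sigma,\tau)\in\Sigma$ put
\[\Phi_x=\bigcup_{w\in\sigma,\,w'\in\tau}(w\Phi_+\cap w'\Phi_-).\]
This set is finite. It is the intersection of $\Phi$ with two closed half-spaces, so it contains all real roots which are non-negative combinations of its elements. Two non-opposite real roots with inner product $\leq-2$ have infinitely many such combinations. Hence
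\begin{equation}\label{eq:pairs}
(\gamma,\gamma')\geq-1\ \text{ or }\ \gamma'=-\gamma\qquad\text{for all }\gamma,\gamma'\in\Phi_x.
\end{equation}

We use the Levi decomposition of the stabilizer $G_x$, see~\cite[\S6.3]{Re} and~\cite[\S3]{CM}. The group $G_x$ is generated by $T(k)$ and the $x_\gamma(k)$, $\gamma\in\Phi_x$. It is the semidirect product of an $N(k)$-conjugate of a standard spherical Levi subgroup, with roots $\Phi_x\cap-\Phi_x$, and of the unipotent group with the remaining roots. In particular, $G_x$ is presented by the relations of $T(k)$, its action on the root groups, the Steinberg relations within $\Phi_x$, and the conjugates of~\eqref{T1} and~\eqref{T2} belonging to the Levi factor. The stabilizer of $x$ in $W$ is generated by the reflections $s_\gamma$ with $\pm\gamma\in\Phi_x$.

Let $\widetilde G_x\leq\widetilde G$ be generated by $T(R)$ and the $x_\gamma(R)$, $\gamma\in\Phi_x$. Put
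\[D_x=D\cap\widetilde G_x,\qquad \mathfrak h_x=S_1(\Lambda)\oplus\bigoplus_{\gamma\in\Phi_x}\ZZ e^\gamma\subseteq V.\]

\begin{lemma}\label{lem:local}
Every $d\in D_x$ acts on $V\otimes R$ as $1+u_0$ for a unique $u\in\mathfrak h_x\otimes\fm$. The map $\psi_x\colon d\mapsto u$ is a homomorphism.
\end{lemma}
\begin{proof}
Let $D'_x$ be the normal closure in $\widetilde G_x$ of the elements $x_\gamma(r)$ and $(1+r)^h$, where $\gamma\in\Phi_x$ and $r\in\fm$. The defining relations of $G_x$ hold in $\widetilde G_x/D'_x$, so $D_x=D'_x$. The listed elements act as required, with $u=e^\gamma\otimes r$ and $u=S_1(h)\otimes r$.

By~\eqref{eq:pairs} and~\eqref{V3} the subgroup $\mathfrak h_x\otimes\fm$ is $\widetilde G_x$-stable. By~\eqref{V1} we have $gu_0g^{-1}=(gu)_0$. Since $\fm^2=0$, we also have $(1+u_0)(1+u'_0)=1+(u+u')_0$. This proves existence and additivity, and uniqueness is Lemma~\ref{lem:faithful}.
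\end{proof}

Define two categories with object set $\Sigma$, in which composition is multiplication:
\begin{align*}
\mathcal C(x,y)&=\{g\in G\mid gx\leq y\},\\
\widetilde{\mathcal C}(x,y)&=\{hn\mid h\in\widetilde G_y,\ n\in N(R),\ nx\leq y\}\subseteq\widetilde G.
\end{align*}
The second one is closed under composition because $n\widetilde G_xn^{-1}=\widetilde G_{nx}\subseteq\widetilde G_y$ whenever $nx\leq y$. The uniqueness in Lemma~\ref{lem:local} gives
\begin{equation}\label{eq:equiv}
\psi_y(gdg^{-1})=g\,\psi_x(d)\qquad\text{for }g\in\widetilde{\mathcal C}(x,y),\ d\in D_x.
\end{equation}

\begin{lemma}\label{lem:cat}
Reduction modulo $\fm$ induces bijections $D_y\backslash\widetilde{\mathcal C}(x,y)\to\mathcal C(x,y)$.
\end{lemma}
\begin{proof}
Let $g\in\mathcal C(x,y)$. Then $g^{-1}y\geq x$ lies in $\Sigma$, so $g^{-1}y=n^{-1}y$ for some $n\in N(k)$. Thus $gn^{-1}\in G_y$ and $nx\leq y$. Both $gn^{-1}$ and $n$ lift, which proves surjectivity.

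Suppose that $hn$ and $h'n'$ have the same image in $G$. Then the class of $nn'^{-1}$ in $W$ fixes $y$. It is therefore a product of reflections that lift to $N(R)\cap\widetilde G_y$. As $T(R)\subseteq\widetilde G_y$, we get $nn'^{-1}\in\widetilde G_y$. Hence $hn(h'n')^{-1}\in D_y$.
\end{proof}

\subsection{Gluing}
The functor $\widetilde{\mathcal C}\to\mathcal C$ is an extension of categories, and we push it out along the maps $\psi_x$; cf.~\cite{BW}.

\begin{proof}[Proof of Theorem~\ref{thm:psi}]
Choose a lift $\hat a$ of each morphism $a$ of $\mathcal C$, lifting identities to identities. For $b\colon x\to y$ and $a\colon y\to z$ put $f(a,b)=\psi_z\bigl(\hat a\,\hat b\,(\widehat{ab})^{-1}\bigr)$. By~\eqref{eq:equiv} and associativity, $f$ is a normalized $2$-cocycle on $\mathcal C$ with coefficients in $M$.

The category $\mathcal C$ is equivalent to the category defined by the same formula on all of $X$. The nerve of the latter is the Borel construction $EG\times_G|X|$ up to homotopy. Since $X$ is contractible, the map $\mathrm H^2(G,M)\to\mathrm H^2(\mathcal C,M)$ is bijective. So
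\[f(a,b)=f_0(a,b)+\nu(a)+a\,\nu(b)-\nu(ab)\]
for a normalized $2$-cocycle $f_0$ on $G$ and a normalized $1$-cochain $\nu$ on $\mathcal C$. Let $\mathcal E=M\times G$ be the group extension defined by $f_0$. By Lemma~\ref{lem:cat} the formula
\[\Theta(d\hat a)=(\psi_y(d)+\nu(a),\,a),\qquad a\in\mathcal C(x,y),\ d\in D_y,\]
defines a map on the morphisms of $\widetilde{\mathcal C}$. The previous identity says that $\Theta$ is a functor to the group $\mathcal E$. It lifts reduction modulo $\fm$ and equals $\psi_y$ on $D_y$.

For $x\leq y$ the element $1\in\widetilde G$ is a morphism $x\to y$. The values of $\Theta$ on these morphisms form a $1$-cocycle on $\Sigma$ with constant coefficients $M$. As $\Sigma$ is contractible, they have the form $m_y-m_x$. Replace $\Theta(g)$ by $m_y^{-1}\Theta(g)m_x$ for $g\colon x\to y$. This does not change $\Theta$ on the groups $D_y$, and now $\Theta$ kills all inclusions. It follows that $\Theta(g\colon x\to y)=\Theta(g\colon x'\to y')$ whenever both are defined and $x\leq x'$, $y\leq y'$.

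An element $n\in N(R)$ is a morphism $x\to nx$ for every $x\in\Sigma$. Since $\Sigma$ is connected, $\Theta(n)$ does not depend on $x$. An element $x_\gamma(a)$ is an automorphism of every $x$ with $\gamma\in\Phi_x$. These $x$ form a product of two posets, each consisting of the spherical residues that meet a half-apartment. Half-apartments are gallery connected, so $\Theta(x_\gamma(a))$ does not depend on $x$ either.

Each defining relation of $\widetilde G$ is an equality of composites in $\widetilde{\mathcal C}$. For a Steinberg relation choose $x$ such that $\Phi_x$ contains the prenilpotent pair. For the first and third relations in~\eqref{T1} choose $x$ with $\pm\alpha_i\in\Phi_x$. The second one, like the relations of $T(R)$, holds within $N(R)$. For~\eqref{T2} use the composite $s_ix\to x\to x\to s_ix$ with $\gamma\in\Phi_x$.

Thus $\Theta$ defines a homomorphism $\widetilde G\to\mathcal E$ over $G$. Its restriction to $D$ is the required map $\psi$.
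\end{proof}

\section{Proof of the main results}
From now on $A$ is indecomposable and indefinite. Whenever Lemma~\ref{lem:affine} applies, $J$, $\delta$ and $j$ are as in that lemma, and $\alpha$ is a simple root of the finite root system underlying $J$. In the symmetric case all our invariants are defined on $\GG(A,R)$ or on its subgroup $D$. So the arguments below also prove the last assertion of the Theorem.

\subsection{Rings with zero divisors}
Let $k$ be a field and let $C=k\oplus U$ with $U^2=0$. The map $\lambda+u\mapsto(u,0)$ is a derivation of $C$ into $U\oplus\bigwedge^2U$, where $u\cdot(v,\omega)=(0,u\wedge v)$. Hence
\begin{equation}\label{eq:wedge}
\textstyle\sum_ia_i\,db_i\neq0\ \text{ in }\Omega_C\quad\text{if }a_i,b_i\in U\text{ and }\sum_ia_i\wedge b_i\neq0.
\end{equation}
In particular, $k[a,b]/(ab)$ and its local ring at the origin satisfy $a\,db\neq0$.

\begin{proof}[Proof of the Theorem, case (a)]
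We find $\beta,\gamma\in\Phi_+$ such that $\beta+\gamma$ is not $W$-invariant and $v=e_\beta\cdot X_\gamma+e_\gamma\cdot X_\beta$ satisfies $v\otimes a\,db\neq0$. This suffices. Indeed, $z=[x_\beta(a),x_\gamma(b)]$ lies in $\KK_2(A,R)$ and $c(z)\neq0$ by Lemma~\ref{lem:comm}. All weights of $c(z)$ project to $\beta+\gamma$. By~\eqref{eq:conj}, $z$ does not commute with $\tilde s_i$ if $s_i$ moves $\beta+\gamma$.

First let $A$ be symmetric. If some $a_{il}=-m\leq-3$, take $\beta=\alpha_i$ and $\gamma=\alpha_l$. Then $(\beta+\gamma,\alpha_i)\neq0$, and by~\eqref{V4}
\[v=\pm\bigl(S_{m-1}(\alpha_i)\pm S_{m-1}(\alpha_l)\bigr)e^{\beta+\gamma}.\]
Otherwise take $\beta=\alpha$ and $\gamma=\delta-\alpha$, so that $v=\pm S_1(\delta)e^\delta$. In both cases $v$ is a primitive element of the free abelian group $V$, so $v\otimes a\,db\neq0$.

Now let $A$ be symmetrizable and $\QQ\subseteq R$. Here we only need $v\neq0$. By~\cite[Theorem~4.3]{Kac} there is $\mu\in\Lambda_+$ with $(\mu,\alpha_i)<0$ for all $i$. The set $\Phi_+$ is infinite, so $(\mu,\gamma)$ is unbounded below on it. Hence, with $r=\max_l|I_l|$, there are $i\in I$ and $\gamma\in\Phi_+$ such that $\langle\gamma,\alpha_i^\vee\rangle<-2r^2$. Take $\beta=\alpha_i$; then $s_i$ moves $\beta+\gamma$.

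For $\lambda'\in O(\gamma)$ we have $\sum_{\lambda\in O(\beta)}(\lambda,\lambda')=\langle\gamma,\alpha_i^\vee\rangle$. So some pair $(\lambda,\lambda')\in O(\beta)\times O(\gamma)$ has $m=-(\lambda,\lambda')\geq2r$. At most $r$ pairs have the same sum as this one, and all of them have the same $m$. The roots occurring in them are distinct positive real roots, hence pairwise non-proportional.

By~\eqref{V4} the corresponding component of $v$ is a signed sum of the polynomials $S_{m-1}(\lambda)$ over these roots $\lambda$, of which there are at most $2r$. The homomorphism $P\to\mathrm{Sym}(L\otimes\QQ)$, $S(\lambda,z)\mapsto\exp(\lambda z)$, sends them to $\lambda^{m-1}/(m-1)!$. The $(m-1)$-th powers of at most $m$ pairwise non-proportional vectors are linearly independent. Thus $v\neq0$.
\end{proof}

\subsection{Rings with square-zero maximal ideal}
Let $A$ be simply laced and $n\geq2$. For $i=0,1$ consider the positive real roots $\beta_i=\alpha+i\delta$ and $\gamma_i=(n-i)\delta-\alpha$. They satisfy $(\beta_i,\gamma_i)=-2$. Put $\kappa_i=\kappa(\beta_i,\gamma_i)$. By~\eqref{V3} and~\eqref{V1} there are integers $\eta_i$ such that
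\begin{align}
(x_{\beta_i}(1)-1)\,e^{\gamma_i}&=\kappa_iS_1(\beta_i)e^{n\delta}+\eta_ie^{2\beta_i+\gamma_i}&&\text{in }V,\label{eq:inV}\\
(x_{\beta_i}(1)-1)\,e_{\gamma_i}&=[e_{\beta_i},e_{\gamma_i}]+\eta_ie_{2\beta_i+\gamma_i}&&\text{in }\fg_\ZZ.\label{eq:ing}
\end{align}
Define
\[u_i(r)=[x_{\beta_i}(1),x_{\gamma_i}(r)]\,x_{2\beta_i+\gamma_i}(-\eta_ir),\qquad z_n(r)=u_1(r)^{\kappa_1}u_0(r)^{-\kappa_0}.\]

\begin{lemma}\label{lem:zn}
Let $R$ be as in Section~\ref{sec:square} and $r\in\fm$. Then $z_n(r)$ lies in $\KK_2(A,R)$, acts trivially on $\fg_\ZZ\otimes R$, and satisfies $\psi(z_n(r))=S_1(\delta)e^{n\delta}\otimes r$.
\end{lemma}
\begin{proof}
The value of $\psi$ follows from~\eqref{eq:inV} and Theorem~\ref{thm:psi}.

Put $\xi_i=\kappa_i[e_{\beta_i},e_{\gamma_i}]$. In the loop realization both $\xi_i$ equal $\pm\alpha^\vee\otimes t^n$. We have $\rho(\xi_1)-\rho(\xi_0)=(S_1(\delta)e^{n\delta})_0=0$ by~\eqref{V1}. Also $\rho(\xi_0)\neq0$, because $[\xi_0,e_\alpha]=\pm2e_{\alpha+n\delta}$. Hence $\xi_1=\xi_0$.

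Since $r^2=0$, formula~\eqref{eq:ing} shows that $u_i(r)$ maps to $1+r\xi_i$ in $\widehat{\mathcal U}^+_R$ and acts on $\fg_\ZZ\otimes R$ as $1+r\ad\xi_i$. Both images of $z_n(r)$ are therefore trivial, and (M2) applies.
\end{proof}

\begin{proof}[Proof of the Theorem, case (b)]
For $r\neq0$ the element $\psi(z_n(r))$ is non-zero of weight $n\delta$. On the other hand, $\psi(\tilde s_jz_n(r)\tilde s_j^{-1})$ has weight $ns_j\delta\neq n\delta$.
\end{proof}

\subsection{A local domain}
We use three known facts about the linear Steinberg groups.
\begin{itemize}
\item[(K1)] For a Noetherian ring $C$ of dimension $1$ the map $\KK_2(\rA_3,C)\to\KK_2(C)$ is bijective~\cite{vdK76}.
\item[(K2)] Let $\mathfrak n$ be a split nilpotent ideal of a $\QQ$-algebra $C$. Then there is a natural isomorphism
\[\mathrm{Ker}\bigl(\KK_2(C)\to\KK_2(C/\mathfrak n)\bigr)\cong\mathrm{Ker}\bigl(\Omega_C\to\Omega_{C/\mathfrak n}\bigr)/d\mathfrak n.\]
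With a suitable choice of sign it sends $[x_{12}(a),x_{21}(b)]$ to $a\,db$ whenever $a\in\mathfrak n$ and $ab=0$; see~\cite{Bl,MS}.
\item[(K3)] For an ideal $\mathfrak b\subseteq C$ the kernel of $\St(\rA_3,C)\to\St(\rA_3,C/\mathfrak b)$ is generated by the elements $x_{li}(f)x_{il}(b)x_{li}(-f)$, where $b\in\mathfrak b$ and $f\in C$; see~\cite[\S2.2]{Si}.
\end{itemize}

\begin{proof}[Proof of the Theorem, case (c)]
Put $\mathcal O=\QQ[x]_{(x)}$, $\mathfrak a=x^8\mathcal O$ and $\mathfrak b=x^{16}\mathcal O$. Both $\mathfrak a$ and $\mathfrak b$ are also ideals of $R$. The form
\[\tau=6x^4\,d(x^7)-7x^5\,d(x^6)\in\Omega_R\]
vanishes in $\Omega_{\mathcal O}$. By~\eqref{eq:wedge} its image $\bar\tau$ in $\Omega_{R/\mathfrak a}$ is non-zero.

By (K1) and (K2) the form $t\tau$ defines an element of $\KK_2(\rA_3,(R/\mathfrak b)[t])$ which becomes trivial over $(\mathcal O/\mathfrak b)[t]$. Lift it to $y\in\St(\rA_3,R[t])$. Modulo $\mathfrak a$ we have
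\begin{equation}\label{eq:y}
y=[x_{12}(tx^4),x_{21}(x^7)]^{6}\,[x_{12}(tx^5),x_{21}(x^6)]^{-7}.
\end{equation}

Over $\mathcal O[t]$ the element $y$ is a product of the generators in (K3), with $b\in\mathfrak b[t]$. Write $b=rs$ with $r,s\in\mathfrak a[t]$, and choose a third index $h$. Then
\[x_{li}(f)x_{il}(b)x_{li}(-f)=[x_{lh}(fr)x_{ih}(r),\ x_{hi}(-sf)x_{hl}(s)].\]
So $y$ coincides over $\mathcal O[t]$ with a word $y'$ whose parameters lie in $\mathfrak a[t]\subseteq R[t]$. The element $yy'^{-1}\in\St(\rA_3,R[t])$ is trivial over $\mathcal O[t]$ and is given by~\eqref{eq:y} modulo $\mathfrak a$.

By Lemma~\ref{lem:affine} the finite root system of $J$ has a subsystem $\{\gamma_{il}\}$ of type $\rA_3$. The loop realization gives homomorphisms
\[\St(\rA_3,C[t])\to\St(A,C),\qquad x_{il}(at^n)\mapsto x_{\gamma_{il}+n\delta}(\pm a),\]
natural in $C$, with signs depending only on $i$, $l$ and $n$. Let $z\in\St(A,R)$ be the image of $yy'^{-1}$. It is trivial in $\St(A,\mathcal O)$, so $z\in\KK_2(A,R)$ by (M1).

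By Lemma~\ref{lem:comm},~\eqref{V4} and~\eqref{eq:y}, the image $\bar z$ of $z$ in $\GG(A,R/\mathfrak a)$ satisfies $c(\bar z)=\pm S_1(\delta)e^\delta\otimes\bar\tau\neq0$. By~\eqref{eq:conj} it does not commute with $\tilde s_j$.
\end{proof}

\subsection{Congruence subgroups}
The root lattice of $\rE_{10}$ is unimodular of signature $(9,1)$, and its algebra $\fg$ is simple. The non-zero vectors of $\Lambda$ of norm $\leq0$ form two sets $C_+$ and $C_-=-C_+$, one in each half of the closed light cone, and $C_+\subseteq\Lambda_+$; see~\cite[\S5.10]{Kac}. Here $J=\rE_9$. By the \emph{level} of $\mu\in\Lambda$ we mean its coefficient at the simple root outside $J$. The vectors of level zero in $C_+$ are the positive multiples of $\delta$.

\begin{theorem}\label{thm:fp}
Let $A=\rE_{10}$ and let $(R,\fm)$ be local with $\fm\neq0=\fm^2$. Then the kernel $K$ of the action of $\GG(A,R)$ on $\fg_\ZZ\otimes R$ is not the normal closure of a finite set.
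\end{theorem}
\begin{proof}
We keep the notation of Section~\ref{sec:square}. Let $B^\pm=T(k)U^\pm$ be the standard Borel subgroups of $G$.

\emph{Step 1: $K\subseteq D$.} Let $K_0$ be the kernel of the action of $G$ on $\fg_\ZZ\otimes k$. A normal subgroup of a group with an irreducible BN-pair either lies in $B$ or generates the group together with $B$. Now $B^\pm$ preserves $\mathfrak n^\pm_\ZZ\otimes k$, while $\tilde s_i$ does not. So $K_0\subseteq B^+\cap B^-=T(k)$, and $K_0=1$ by unimodularity. Thus $K\subseteq D$, and $Y=\psi(K)$ is a $G$-stable subgroup of $V\otimes\fm$.

\emph{Step 2: all weights of elements of $Y$ lie in $C_+\cup C_-$.} Let $V'\subseteq V$ be the smallest subgroup that contains $S_1(\Lambda)$ and the $e^\gamma$, $\gamma\in\Phi$, and is stable under all $e_\gamma^{(n)}$. It is graded by $\Lambda$ and lies in degree one, so its weights have norm $\leq2$. Since $\rho$ is injective,~\eqref{V1} shows that $\pi(u)=\rho^{-1}(u_0)$ is a well-defined equivariant graded map $V'\to\fg_\ZZ$. It is injective in weight zero and in weights of norm $2$. Hence these weights of $V'$ are $0$ and the real roots, and in these weights $\pi$ is bijective.

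An element $z\in K$ is a product of conjugates of elements $x_\gamma(r)$ and $(1+r)^h$. Therefore $\psi(z)$ is the image of some $\xi\in V'\otimes\fm$ such that $z$ acts on $\fg_\ZZ\otimes R$ as $1+\ad\pi(\xi)$. So $\ad\pi(\xi)=0$, and the same holds for each weight component of $\pi(\xi)$. The lattice $\Lambda$ is unimodular and real roots are primitive. Bracketing with the $\alpha_i^\vee$ and the $e_{\alpha_i}$ therefore shows that $\pi(\xi)$ has no components of real or zero weight. Hence neither has $\xi$.

\emph{Step 3: the projection $y\mapsto y_+$ to the weights in $C_+$ is $G$-equivariant on $Y$.} For $\gamma\in\Phi$ the points of norm $\leq0$ on a line $\mu+\mathbb R\gamma$ form an interval. If this interval met both $C_+$ and $C_-$, it would contain $0$. The line would then be $\mathbb R\gamma$, which meets neither. The operator $x_\gamma(a)$ moves weights only along such lines. Since $x_\gamma(a)y\in Y$, we get $(x_\gamma(a)y)_+=x_\gamma(a)y_+$. The torus preserves weights. Thus $Y_+=\{y_+\mid y\in Y\}$ is a $G$-module with weights in $C_+$.

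\emph{Step 4.} Suppose that $K$ is the normal closure of a finite set. Then $Y_+$ is additively generated by the $G$-orbits of a finite set $F$. The weights occurring in $U^-F$ lie in $\Lambda_+$ and are bounded above by weights of $F$. So they form a finite set $\Pi$, and the weights occurring in $N(k)U^-F$ lie in $W\Pi$.

We claim that $U^+$ does not change the level zero part of any $y\in Y_+$. For $\gamma\in\Phi_+$ of positive level this is clear, since all weights of $y$ have non-negative level. If $\gamma$ has level zero, then $x_\gamma(a)$ can only add to this part terms of weights $n\delta+l\gamma$ with $l\geq1$. These weights have positive norm, so the terms vanish because $x_\gamma(a)y\in Y_+$.

Since $G=U^+N(k)U^-$, every weight $n\delta$ occurring in $Y_+$ lies in $W\Pi$. The group $W$ preserves divisibility in $\Lambda$, so only finitely many $n$ occur. This contradicts Lemma~\ref{lem:zn}.
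\end{proof}

\begin{proof}[Proof of the Corollary]
By~\cite[Theorem~A]{MM}, for simply laced $A$ and a valuation ring $\mathcal O$ the map $\GG(A,\mathcal O)\to\GG(A,\mathrm{Frac}\,\mathcal O)$ is injective. So $\Gamma$ is a subgroup of $\GG(A,\ZZ_{(p)})$ and maps to $\GG(A,\ZZ/p^2)$. This map is onto by~\eqref{T1}. It kills $E(p^2)$ and is compatible with the adjoint actions.

By Lemma~\ref{lem:zn} the elements $z_n(p)\in\Gamma$, $n\geq2$, lie in $\Gamma(p^2)$. Their images in $\GG(A,\ZZ/p^2)$ are pairwise distinct and do not commute with $\tilde s_j$. This proves the first assertion.

For $A=\rE_{10}$ the subgroup $\Gamma(p^2)$ maps onto the group $K$ of Theorem~\ref{thm:fp}, so it is not finitely normally generated. As $\Gamma$ is generated by the finitely many elements $x_{\pm\alpha_i}(1)$, the quotient $\Gamma/\Gamma(p^2)$ is not finitely presented.
\end{proof}

\subsection{Concluding remarks}
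All rings in the Theorem are singular, and our method does not address centrality over regular rings. Matrices which are not symmetrizable are also out of its reach, because they cannot be unfolded. Finally, $c$ and $\psi$ give only lower bounds for $\KK_2(A,R)$. We do not know whether $\psi$ is injective for $A=\rE_{10}$.

\end{document}
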